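\documentclass[12pt,intlimits]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\set}[1]{\{#1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Absence of absolutely continuous spectrum on radial trees:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Exner, Seifert and Stollmann: a radial
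metric tree with finitely many edge lengths and branching numbers is eventually
periodic as soon as its Kirchhoff Laplacian has some absolutely continuous
spectrum. The Oracle Theorem, and the theory of reflectionless operators behind
it, are replaced by a weak convergence argument for bounded holomorphic
functions.
\end{abstract}

\section{Introduction}

A wave travelling along a metric tree is partly reflected at every branching
point. On a radial tree these reflections are all in step, and absolutely
continuous spectrum survives them only if the geometry is very regular.

Breuer and Frank \cite{BreuerFrank} showed this for discrete radial trees with
bounded branching, where such spectrum forces eventual periodicity. Exner,
Seifert and Stollmann \cite[Theorem 5.1]{ESS} obtained the same conclusion for
metric trees with finitely many edge lengths and branching numbers. They split
the Laplacian into halfline operators \cite{Solomyak}, encode these by measures,
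construct an oracle in the sense of Remling \cite{Remling2007,Remling2011}, and
finish with the finite decomposition argument of \cite{KLS}. The oracle depends
on the fact that right limits are reflectionless
\cite[Theorem 16]{BreuerFrank}, which in turn depends on the value distribution
theorem of Breimesser and Pearson \cite{BP}. The extension to other vertex
couplings in \cite{RohlederSeifert} takes the same route.

Here we prove the theorem of \cite{ESS} without any of these results, using only
textbook facts on boundary values. We work with the reflection coefficient $f_n$
of the part of the tree behind generation $n$, a bounded holomorphic function of
the wave number. There are three steps:
\begin{enumerate}
\item absolutely continuous spectrum forces $\abs{f_0}<1$ on a set of real wave
  numbers of positive measure;
\item in that case $f_p-f_q$ is small whenever the generations $p$ and $q$ are
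  preceded by the same long stretch of geometry;
\item $f_n$ reveals the next edge length and branching number, so a finitely
  valued geometry has to repeat itself.
\end{enumerate}

The second step is a weak form of the Oracle Theorem, and its proof is where the
saving lies. We keep three devices from \cite{BP}, in a disc form close to
\cite[Section 2]{BRZ}: conjugating the recursion at real energies, contraction
at complex energies, and approximation by step functions. But instead of
comparing the value distributions of a left and a right Weyl function, we just
integrate $f_p-f_q$ over sets of wave numbers. This difference is again bounded
and holomorphic, so the boundary uniqueness theorem applies to its weak limits.
No limit operator and no left Weyl function is needed.

The remaining tools are familiar. Weyl functions of the branches of a tree are
used in \cite{ASW}, and the recursion for $f_n$ is the Schur-type recursion of
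layered media, see e.g.\ \cite{BGHLZ}. Lemma~\ref{lem:weak} is classical; a
variant for logarithms of Herglotz functions is used in
\cite[Section 2]{Remling2015}. Lemma~\ref{lem:words} is an argument of Boas,
which we take from Breuer and Simon \cite[Section 5]{BreuerSimon}.

The three steps occupy Sections 2, 3 and 4. The main theorem and two extensions
follow in Section 5.

\section{Radial tree graphs and reflection coefficients}

Let $\Gamma$ be an infinite radial metric tree with a single edge at its root
$O$. A vertex of generation $n\ge1$ has distance $t_n$ from $O$ and $b_n\ge2$
forward edges. With $t_0:=0$ we put
\[
  \ell_n:=t_n-t_{n-1},\qquad r_n:=\frac{b_n-1}{b_n+1}\in(0,1)\qquad(n\ge1),
\]
and assume throughout that
\begin{equation}\label{eq:edge}
  \gamma:=\inf_{n\ge1}\ell_n>0 .
\end{equation}
Let $W_2^1(\Gamma)$ consist of the continuous, edgewise absolutely continuous
functions $u$ with $u,u'\in L_2(\Gamma)$. The Kirchhoff Laplacian
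$H_\Gamma\ge0$ is the self-adjoint operator of the form
$\int_\Gamma u'\overline{v'}$ on $\set{u\in W_2^1(\Gamma);\;u(O)=0}$.

We write $\C^+$ for the open upper half-plane, $\D$ for the open unit disc,
$\lambda$ for Lebesgue measure, and $H^\infty$ for the bounded holomorphic
functions on $\C^+$. We use the following standard facts, see
\cite[Chapters I, II]{Garnett} and \cite[Chapter 3]{Teschl}.
\begin{itemize}
\item[(A)] The Poisson integral of $F\in L_\infty(\R)$ has nontangential
  boundary values $F$ a.e., and every element of $H^\infty$ is such an integral.
  An element of $H^\infty$ whose boundary values vanish on a set of positive
  measure is zero.
\item[(B)] Let $H$ be self-adjoint and $\psi:=(H-E-i\eps)^{-1}\varphi$. For each
  vector $g$, the product $\langle\psi,g\rangle$ has a finite limit as
  $\eps\downarrow0$ for a.e.\ $E\in\R$. The absolutely continuous part of the
  spectral measure of $\varphi$ has the density
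  $\pi^{-1}\lim_{\eps\downarrow0}\eps\norm{\psi}^2$.
\end{itemize}

An edge leaving a vertex of generation $n\ge0$, together with everything behind
it, is a copy of a radial tree $\Gamma_n$ which depends only on $n$. We identify
the first edge of $\Gamma_n$ with $[0,\ell_{n+1}]$. Given $k\in\C^+$, we call
$u\in W_2^1(\Gamma_n)$ a \emph{solution} if
\begin{equation}\label{eq:solution}
  \int u'\overline{v'}=k^2\int u\overline{v}
  \qquad(v\in W_2^1(\Gamma_n),\ v(0)=0).
\end{equation}
A solution satisfies $-u''=k^2u$ on the edges and the Kirchhoff condition at all
vertices but the root. As $k^2\notin[0,\infty)$, a solution with $u(0)=0$
vanishes.

Fix a smooth real function $\chi$ on the first edge, equal to $1$ near $0$ and
to $0$ near $\ell_{n+1}$, and extend it by zero. Then
\[
  u_n:=\chi+(H_{\Gamma_n}-k^2)^{-1}(\chi''+k^2\chi)
\]
is a solution with $u_n(0)=1$, so every solution $u$ equals $u(0)u_n$. Put
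$m_n(k):=u_n'(0)$. Integration by parts on the first edge, followed by
\eqref{eq:solution} with $v=u_n-\chi$, gives
\begin{equation}\label{eq:m}
  m_n=\int u_n(\chi''+k^2\chi)=\int(k^2u_n\chi-u_n'\chi')
     =k^2\norm{u_n}^2-\norm{u_n'}^2 .
\end{equation}
By the first expression $m_n$ is holomorphic on $\C^+$, and by the last one
\[
  \Re\frac{m_n}{ik}
  =\bigl(\norm{u_n}^2+\abs{k}^{-2}\norm{u_n'}^2\bigr)\Im k>0 .
\]

\begin{definition}
The \emph{reflection coefficient} of $\Gamma_n$ is the holomorphic function
$f_n\colon\C^+\to\D$ given by
\[
  f_n:=\frac{m_n-ik}{m_n+ik},\qquad\text{that is,}\qquad
  m_n=ik\,\frac{1+f_n}{1-f_n}.
\]
\end{definition}

\begin{lemma}\label{lem:recursion}
For $n\ge1$ and $k\in\C^+$ we have
\begin{equation}\label{eq:recursion}
  f_{n-1}(k)=e^{2ik\ell_n}\,\frac{r_n+f_n(k)}{1+r_nf_n(k)} .
\end{equation}
Consequently $\abs{f_n(k)}\le e^{-2\gamma\Im k}$ for all $n\ge0$, and
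\begin{equation}\label{eq:next}
  \abs{e^{2\kappa\ell_{n+1}}f_n(i\kappa)-r_{n+1}}\le2e^{-2\gamma\kappa}
  \qquad(\kappa>0).
\end{equation}
\end{lemma}

\begin{proof}
On its first edge $u_{n-1}$ is a nonzero multiple of
$e^{ikx}-f_{n-1}e^{-ikx}$. On each of the $b_n$ copies of $\Gamma_n$ behind that
edge it is a solution, hence equal to $u_{n-1}(\ell_n)u_n$. The Kirchhoff
condition thus reads $u_{n-1}'(\ell_n-)=b_nm_nu_{n-1}(\ell_n)$. In terms of
$y:=e^{-2ik\ell_n}f_{n-1}$ this is
\[
  (1+y)(1-f_n)=b_n(1+f_n)(1-y),
\]
and solving for $y$ gives \eqref{eq:recursion}. The two bounds follow because,
for $0<r<1$ and $w\in\D$, the point $(r+w)/(1+rw)$ lies in $\D$ and has distance
$(1-r^2)\abs{w}/\abs{1+rw}\le2\abs{w}$ from $r$.
\end{proof}

By (A), the identity \eqref{eq:recursion} also holds for the boundary values, at
a.e.\ $k\in\R$.

\begin{proposition}\label{prop:ac}
If $\sigma_{ac}(H_\Gamma)\neq\emptyset$, then $\abs{f_0}<1$ on a subset of $\R$
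of positive measure.
\end{proposition}

\begin{proof}
Suppose that $\abs{f_0}=1$ a.e., and fix $N\ge1$. Then $\abs{f_N}=1$ a.e.\ by
\eqref{eq:recursion}, and $f_N\ne1$ a.e.\ by (A). For $E,\eps>0$ write
$z:=E+i\eps=k^2$ with $k\in\C^+$. As $\eps\downarrow0$, the point $k$ tends to
$\sqrt E$ nontangentially. Hence $\Im m_N(k)\to0$ for a.e.\ $E>0$.

Let $K$ be the compact subtree of points within distance $t_N$ of $O$, let
$\varphi\in L_2(\Gamma)$ vanish outside $K$, and put
$\psi:=(H_\Gamma-z)^{-1}\varphi$. On each copy of $\Gamma_N$ the function $\psi$
is a solution, and $\eps\norm{u_N}^2=\Im m_N$ by \eqref{eq:m}. Therefore
\begin{equation}\label{eq:flux}
  \eps\norm{\psi}^2=\eps\norm{\psi}_{L_2(K)}^2
  +b_N\Im m_N(k)\sum_{x}\abs{\psi(x)}^2,
\end{equation}
where $x$ runs through the finitely many vertices of generation $N$.

Evaluation at any vertex $x$ is bounded on $D(H_\Gamma)$ for the norm
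$\norm{(H_\Gamma+1)u}$. So there is $g_x\in L_2(\Gamma)$, independent of $z$,
with
\[
  \psi(x)=\langle(H_\Gamma+1)\psi,g_x\rangle
  =\langle\varphi,g_x\rangle+(z+1)\langle\psi,g_x\rangle .
\]
By (B), for a.e.\ $E$ each $\psi(x)$ stays bounded as $\eps\downarrow0$. On an
edge of length $\ell$ with $\sin(\ell\sqrt E)\ne0$, the equation
$-\psi''-z\psi=\varphi$ bounds $\psi$ in terms of $\varphi$ and the two endpoint
values, uniformly for $z$ near $E$. Thus $\norm{\psi}_{L_2(K)}$ also stays
bounded for a.e.\ $E>0$.

It follows that \eqref{eq:flux} tends to $0$ for a.e.\ $E>0$. Since
$H_\Gamma\ge0$, the spectral measure of $\varphi$ is singular by (B). As $N$
varies, these $\varphi$ are dense in $L_2(\Gamma)$, so
$\sigma_{ac}(H_\Gamma)=\emptyset$.
\end{proof}

From now on the operator plays no role: we only need holomorphic functions
$f_n\colon\C^+\to\D$ which satisfy \eqref{eq:recursion}.

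\section{The comparison theorem}

The next lemma carries convergence from the half-plane to its boundary and back.

\begin{lemma}\label{lem:weak}
Let $(F_j)$ be a bounded sequence in $H^\infty$, let $U\subseteq\C^+$ be open
and nonempty, and let $A\subseteq\R$ be measurable with $0<\lambda(A)<\infty$.
Then the following are equivalent:
\begin{itemize}
\item[\upshape(a)] $F_j(k)\to0$ for all $k\in U$;
\item[\upshape(b)] $\int_BF_j(k)\,dk\to0$ for all measurable $B\subseteq A$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements hold if $F_j\to0$ in the weak-$*$ sense in $L_\infty(\R)$, the
first one by the Poisson formula. By weak-$*$ sequential compactness it
therefore suffices to show that, under either of them, every weak-$*$ limit $F$
of a subsequence is zero. Such a subsequence converges pointwise and boundedly
on $\C^+$ to the Poisson integral of $F$, which thus belongs to $H^\infty$.
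Under (a) this function vanishes on $U$, and under (b) its boundary values
vanish a.e.\ on $A$. So $F=0$, by the identity theorem or by (A).
\end{proof}

\begin{definition}
Let $a_n:=(\ell_n,r_n)$. Two indices $p,q\ge j$ have a \emph{common past of
length $j$} if $(a_{p-j+1},\dots,a_p)=(a_{q-j+1},\dots,a_q)$.
\end{definition}

The tree $\Gamma_p$, and with it $f_p$, is determined by the future
$a_{p+1},a_{p+2},\dots$. Nevertheless we have the following result.

\begin{theorem}\label{thm:comparison}
Let $\abs{f_0}<1$ on a subset of $\R$ of positive measure. For each $j\in\N$ let
$p_j$ and $q_j$ have a common past of length $j$. Then
\[
  f_{p_j}(k)-f_{q_j}(k)\to0\qquad(k\in\C^+).
\]
\end{theorem}

\begin{proof}
(i) For $\Im k\ge0$ and $w\in\D$ define $G_0(k,w):=w$ and
\[
  T_n(k,w):=\frac{e^{2ik\ell_n}w-r_n}{1-r_ne^{2ik\ell_n}w},\qquad
  G_n(k,w):=T_n\bigl(k,G_{n-1}(k,w)\bigr).
\]
These functions are continuous and take values in $\D$. They are holomorphic in
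$w$, and for $\Im k>0$ also in $k$.

Choose $\rho<1$ and a set $A\subseteq\R$ with $0<\lambda(A)<\infty$ on which all
$f_n$ have boundary values and $\abs{f_0}\le\rho$. For $k\in A$, solve
\eqref{eq:recursion} for $f_n$ and take complex conjugates. Since $k$ is real,
the result is $\overline{f_n(k)}=T_n(k,\overline{f_{n-1}(k)})$, so that
$\overline{f_n(k)}=G_n(k,\overline{f_0(k)})$. With $F_j:=f_{p_j}-f_{q_j}$ and
$D_j:=G_{p_j}-G_{q_j}$ we thus have $\abs{F_j}\le2$, $\abs{D_j}\le2$ and
\begin{equation}\label{eq:conjugate}
  \overline{F_j(k)}=D_j\bigl(k,\overline{f_0(k)}\bigr)\qquad(k\in A).
\end{equation}

(ii) Let $U:=\set{k\in\C;\;\Im k>1/\gamma}$. For $k\in U$ we have
$\abs{e^{2ik\ell_n}}<1/4$, and so
\[
  \abs{\partial_wT_n(k,w)}
  =\frac{(1-r_n^2)\abs{e^{2ik\ell_n}}}{\abs{1-r_ne^{2ik\ell_n}w}^2}
  \le\frac{1/4}{(3/4)^2}<\frac12\qquad(w\in\D).
\]
Both $G_{p_j}(k,w)$ and $G_{q_j}(k,w)$ arise by applying the same $j$ of these
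contractions to a point of $\D$. Hence $\abs{D_j}\le2^{1-j}$ on $U\times\D$.

(iii) Let $B\subseteq A$ be measurable. Since $D_j\to0$ on $U\times\D$,
Lemma~\ref{lem:weak} gives
\[
  \int_BD_j(k,w)\,dk\to0\qquad\text{for each fixed }w\in\D .
\]
This applies to all measurable subsets of $B$ as well. Splitting $B$ into level
sets, we get $\int_BD_j(k,h(k))\,dk\to0$ for every measurable
$h\colon A\to\D$ with finitely many values. Given $\delta>0$, choose such an $h$
with $\abs{h}\le\rho$ and $\abs{h-\overline{f_0}}\le\delta$ on $A$. Cauchy's
estimate yields $\abs{\partial_wD_j}\le2/(1-\rho)$ for $\abs{w}\le\rho$, so
\eqref{eq:conjugate} implies
\[
  \limsup_{j\to\infty}\Bigl|\int_BF_j(k)\,dk\Bigr|
  \le\frac{2\delta\,\lambda(B)}{1-\rho}.
\]
As $\delta$ is arbitrary, $\int_BF_j(k)\,dk\to0$. Lemma~\ref{lem:weak}, now with
the open set $\C^+$, shows that $F_j\to0$ on $\C^+$.
\end{proof}

\section{Finite complexity and periodicity}

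\begin{lemma}\label{lem:words}
Let $(a_n)$ take finitely many values without being eventually periodic. Then
there are values $a\ne a'$ and, for each $j\in\N$, indices $p_j,q_j$ with a
common past of length $j$ such that $a_{p_j+1}=a$ and $a_{q_j+1}=a'$.
\end{lemma}

\begin{proof}
Fix $j$. There are only finitely many blocks of length $j$, so some indices
$p<q$ have a common past of length $j$. As $(a_n)$ is not eventually periodic,
there is a least $s\ge0$ with $a_{p+s+1}\ne a_{q+s+1}$. Then $p_j:=p+s$ and
$q_j:=q+s$ still have a common past of length $j$. Finally, pass to a
subsequence along which the pair $(a_{p_j+1},a_{q_j+1})$ is constant.
\end{proof}

\begin{theorem}\label{thm:periodic}
If $(a_n)$ takes finitely many values and $\abs{f_0}<1$ on a subset of $\R$ of
positive measure, then $(a_n)$ is eventually periodic.
\end{theorem}

\begin{proof}
Suppose not, and take $p_j$, $q_j$, $a=(\ell,r)$ and $a'=(\ell',r')$ from
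Lemma~\ref{lem:words}. By symmetry let $\ell\le\ell'$. For $\kappa>0$ the
estimate \eqref{eq:next} gives
\[
  \abs{e^{2\kappa\ell}f_{p_j}(i\kappa)-r}\le2e^{-2\gamma\kappa},\qquad
  \abs{e^{2\kappa\ell}f_{q_j}(i\kappa)-r'e^{-2\kappa(\ell'-\ell)}}
  \le2e^{-2\gamma\kappa}.
\]
Letting $j\to\infty$ and using Theorem~\ref{thm:comparison}, we obtain
\[
  \abs{r-r'e^{-2\kappa(\ell'-\ell)}}\le4e^{-2\gamma\kappa}\qquad(\kappa>0).
\]
Now let $\kappa\to\infty$. Since $r>0$, this forces $\ell=\ell'$ and then
$r=r'$, which contradicts $a\ne a'$.
\end{proof}

\section{Absolutely continuous spectrum on trees}

Putting the pieces together, we recover \cite[Theorem 5.1]{ESS}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a radial metric tree satisfying \eqref{eq:edge} for which only
finitely many edge lengths $t_{n+1}-t_n$ and branching numbers $b_n$ occur. If
$\sigma_{ac}(H_\Gamma)\ne\emptyset$, then $((t_{n+1}-t_n,b_n))_{n}$ is
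eventually periodic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ac} and Theorem~\ref{thm:periodic}, the sequences
$(\ell_n)$ and $(r_n)$ are eventually periodic with a common period. It remains
to recall that $t_{n+1}-t_n=\ell_{n+1}$ and $b_n=(1+r_n)/(1-r_n)$.
\end{proof}

\begin{remark}
The halfline operators $A_n^+$ of \cite{ESS} make sense for real $b_n>1$, and
the proof covers them too. Replace $\Gamma_n$ by $[t_n,\infty)$ with the weight
$\omega:=b_{n+1}\cdots b_s$ on $(t_s,t_{s+1})$, $s\ge n$, the empty product
being $1$. Multiplication by $\sqrt\omega$ transforms the operator of the form
$\int u'\overline{v'}\,\omega$, $u(t_n)=v(t_n)=0$, in $L_2(\omega\,dx)$ into
$A_n^+$. Section~2 carries over with weighted integrals. The Kirchhoff condition
becomes $u'(t_s-)=b_su'(t_s+)$, and the last term of \eqref{eq:flux} becomes
$b_1\cdots b_N\Im m_N(k)\abs{\psi(t_N)}^2$. Sections 3 and 4 use only
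\eqref{eq:edge} and $0<r_n<1$.
\end{remark}

\begin{remark}
For trees, the hypothesis on the branching numbers in Theorem~\ref{thm:main} can
be dropped. In fact, \eqref{eq:edge} and $\sigma_{ac}(H_\Gamma)\ne\emptyset$
already imply that $(b_n)$ and $(\ell_n)$ are bounded; for the edge lengths this
is \cite[Theorem 2]{BreuerFrank}. Suppose that $b_{n_j}+\ell_{n_j}\to\infty$. In
the proof of Theorem~\ref{thm:comparison}, which applies by
Proposition~\ref{prop:ac}, take
\[
  F_j:=f_{n_j}+r_{n_j},\qquad D_j:=G_{n_j}+r_{n_j}.
\]
Both are bounded by $2$, and \eqref{eq:conjugate} holds. On $U\times\D$ we have
$\abs{T_n+r_n}\le2(1-r_n^2)e^{-2\ell_n/\gamma}$, so $D_j\to0$ there. Step (iii)
now gives $F_j\to0$ on $\C^+$. This is impossible, since $r_n\ge1/3$, whereas
$\abs{f_n}<1/4$ on $U$ by Lemma~\ref{lem:recursion}.
\end{remark}

\end{document}
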